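\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\def\cY{{\mathcal Y}}
\def\F{{\mathbb F}}
\def\ovFp{\overline{\F}_p}
\def\ve{\varepsilon}

\begin{document}

\title[Robustness of Markoff Graphs]{On the Robustness of Graphs of Markoff Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Konyagin, Makarychev, Shparlinski and Vyugin showed that at most $\exp((\log p)^{2/3+o(1)})$ nodes lie outside the giant component of the graph of Markoff triples modulo $p$, and this graph is now known to be connected. We prove that, for every prime, the giant component withstands the removal of many edges. Removing any $m\le p/1000$ edges cuts off only $O(m^{7/4})+\exp(O(\sqrt{\log p}))$ nodes. If each edge is kept independently with probability $\rho$, then as $p\to\infty$ a giant component survives exactly when $\rho>1/2$. We find its size, and show that all but $\exp(O(\sqrt{\log p}))$ of the other nodes lie in components of size $O(\log p)$.
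\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

A {\it Markoff triple\/} is a solution of $x^2+y^2+z^2=3xyz$ in positive integers. Markoff showed that every such triple is reached from $(1,1,1)$ by repeatedly replacing one coordinate with the other root of the quadratic equation which it satisfies. We study the same moves modulo a prime $p\ge5$. Multiplying the coordinates by $3$ brings the equation to the form
\begin{equation}\label{eq:M}
x^2+y^2+z^2=xyz .
\end{equation}
Let $\cM_p$ be the set of its $p^2+O(p)$ non-zero solutions in $\F_p^3$. Put
$$
\cR_1(x,y,z)=(yz-x,y,z),
$$
and define the involutions $\cR_2$, $\cR_3$ in the same way. The {\it Markoff graph\/} $\cG_p$ has the set of nodes $\cM_p$, and $P$ is joined to $\cR_iP$ whenever these two nodes differ. All degrees are at most $3$. In~\cite{KMSV} the permutations of the coordinates give further edges. Leaving these out does not affect connectivity, and only strengthens Theorem~\ref{thm:any} below.

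Baragar~\cite{Bar} conjectured that $\cG_p$ is connected. Bourgain, Gamburd and Sarnak~\cite{BGS1,BGS2} proved that its largest component $\cC_p$ misses only $p^{o(1)}$ nodes. Konyagin, Makarychev, Shparlinski and Vyugin~\cite{KMSV} sharpened this to
\begin{equation}\label{eq:KMSV}
\#(\cM_p\setminus\cC_p)\le\exp\left((\log p)^{2/3+o(1)}\right),
\end{equation}
and the exponent $1/2$ was obtained in~\cite{KSV} under a conjecture on equations in subgroups. Chen~\cite{Chen} then showed that the size of every component is divisible by $p$, see also~\cite{Mar}. Hence $\cG_p$ is connected for all large $p$. Explicit ranges are given in~\cite{EFLMT,Jia}, and a recent preprint of Jabara~\cite{Jab} covers every $p\ge5$.

The remaining problem is how well $\cG_p$ is connected. For $\cA\subseteq\cM_p$, let $\partial\cA$ be the set of edges with exactly one end in $\cA$.

\begin{question}[Bourgain, Gamburd and Sarnak~\cite{BGS1,BGS2}]\label{q:exp}
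Are the graphs $\cG_p$ expanders? Equivalently, does the removal of any $m$ edges always leave a component containing all but $O(m)$ nodes?
\end{question}

Chen's congruence concerns sets with empty boundary, and gives no bound on the size of a set which is attached to the rest of the graph by a few edges. Ma, Yang and Yang~\cite{MYY} have proved that $\cG_p$ stays connected after the removal of one node, and that it is not $3$-connected for $p\ge7$. We know of no earlier analogue of~\eqref{eq:KMSV} in which a growing number of edges is removed. Here we prove two such results, one for arbitrary edges and one for random edges.

\subsection{New results}

Let $\tau(n)$ be the number of positive divisors of $n$, and put
$$
E(p)=\min\left\{\tau(p^2-1),\ \exp\left(\sqrt{\log p}\right)\right\}.
$$
By the Titchmarsh bound $\sum_{p\le X}\tau(p\pm1)=O(X)$, we have $E(p)\le(\log p)^3$ for almost all primes.

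Our first result replaces the exponent $2/3+o(1)$ in~\eqref{eq:KMSV} by $1/2$ and allows the removal of up to $p/1000$ arbitrary edges.

\begin{theorem}\label{thm:any}
There is an absolute constant $C$ with the following property. For every prime $p\ge5$, if any $m\le p/1000$ edges are removed from $\cG_p$, then the remaining graph has a connected component which contains all but at most
$$
Cm^{7/4}+E(p)^C
$$
nodes.
\end{theorem}

\begin{cor}\label{cor:iso}
There are absolute constants $c,C>0$ such that
$$
\#\partial\cA\ge c\min\left\{(\#\cA)^{4/7},\,p\right\}
\qquad\text{whenever}\quad E(p)^C\le\#\cA\le\tfrac12\#\cM_p .
$$
For all large $p$, we have $\#\partial\cA\ge c\,\#\cA/p$ for every $\cA$ with $\#\cA\le\frac12\#\cM_p$, and the diameter of $\cG_p$ is $O(p)$.
\end{cor}

When the edges are removed at random, any fixed proportion below one half may be removed, and this is best possible.

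\begin{theorem}\label{thm:random}
For every fixed $\rho\in(0,1)$ there is a constant $C=C(\rho)$ with the following property. Remove any $m\le p(\log p)^{-C}$ edges from $\cG_p$, and then keep each remaining edge independently with probability $\rho$. With probability $1-o(1)$ as $p\to\infty$, the following holds.
\begin{itemize}
\item[(i)] If $\rho\le1/2$, then every component has $o(p^2)$ nodes.
\item[(ii)] If $\rho>1/2$, then the largest component has
$$
\left(1-\left(\frac{1-\rho}{\rho}\right)^3+o(1)\right)p^2
$$
nodes. The other components with more than $C\log p$ nodes contain together at most
$$
\left(m^{7/4}+E(p)^C\right)(\log p)^C
$$
nodes.
\end{itemize}
\end{theorem}

For $m=0$ the last bound is $\exp(O(\sqrt{\log p}))$ for all primes, and $(\log p)^{O(1)}$ for almost all primes. The threshold and the size of the giant component are those of cubic expanders of large girth, see~\cite{ABS,DK,KLS}. The results of those papers assume expansion, so they cannot be applied to $\cG_p$.

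We do not answer Question~\ref{q:exp}. That would require the exponent $1$ in place of $7/4$, no term $E(p)^C$, and no restriction on $m$. Also, for $m=0$ Theorem~\ref{thm:any} is weaker than the connectivity theorem. Connectivity is used only for the last sentence of Corollary~\ref{cor:iso}.

As in~\cite{KMSV}, we count the coordinates which occur in a set of nodes and sort them by multiplicative order. In place of the Corvaja--Zannier bound used there, we reduce the problem in two ways to incidences between points and lines, and apply the recent theorem of Lewko~\cite{Lew}. One of these reductions also treats incomplete orbits, and gives the exponent $7/4$. For Theorem~\ref{thm:random} we expose the edges in two rounds, as in~\cite{AKS,ABS,DK}. We make up for the weak isoperimetric inequality by splitting the graph into highly connected pieces, as in~\cite{BK}, and counting cuts as in~\cite{KS}.

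\section{Preliminaries}

The notations $F\ll G$, $G\gg F$ and $F=O(G)$ all mean that $|F|\le cG$ for a constant $c>0$, which is absolute unless stated otherwise. We always assume that $p$ is large.

\subsection{Incidences between points and lines}

We use the following form of the Szemer\'edi--Trotter theorem, from the preprint of Lewko~\cite[Theorem~1]{Lew}. For prime fields see also Miao and Xie~\cite{MX}.

\begin{lemma}\label{lem:ST}
In the affine plane over any field of characteristic $p$, the number of incidences between $k$ points and $l$ distinct lines is at most
$$
3(kl)^{2/3}+k+l+2kl/p .
$$
\end{lemma}

For large sets we use the identity behind the bound of Vinh~\cite{Vinh}. Each point of $\F_p^2$ lies on $p+1$ lines, and two distinct points lie on exactly one. Hence every $w:\F_p^2\to\mathbb R$ with $\sum_q w(q)=0$ satisfies
\begin{equation}\label{eq:Vinh}
\sum_{\text{lines }\Lambda}\Bigl(\sum_{q\in\Lambda}w(q)\Bigr)^2=p\sum_{q\in\F_p^2}w(q)^2 .
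\end{equation}

\subsection{Multiplicative orders and orbits on conics}

We call $a\in\F_p$ {\it regular\/} if $a\ne0,\pm2$. For each regular $a$ we fix $\xi=\xi_a\in\F_{p^2}^*$ with $a=\xi+\xi^{-1}$. We call $a$ {\it hyperbolic\/} if moreover $\xi\in\F_p$, that is, if $a^2-4$ is a square. Let $t(a)$ be the order of $\xi^2$. It divides $p-1$ if $a$ is hyperbolic, and $p+1$ otherwise. Clearly
\begin{equation}\label{eq:few}
\#\{a:~t(a)=t\}\le t .
\end{equation}
Let $\cH_t$ be the subgroup of $\F_{p^2}^*$ of order $t$.

On the plane $x=a$ we use the coordinates $U,V$ given by
$$
y=U+V,\qquad z=\xi U+\xi^{-1}V .
$$
Then~\eqref{eq:M} becomes
$$
UV=r(a),\qquad\text{where}\quad r(a)=\frac{a^2}{a^2-4}\ne0,1 .
$$
The value $r(a)$ determines $a$ up to sign. The map $\cT=\cR_3\circ\cR_2$ sends $(U,V)$ to $(\xi^2U,\xi^{-2}V)$. So each of its orbits on this conic has length $t=t(a)$ and is of the form
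$$
\{(\lambda U,\lambda^{-1}V):~\lambda\in\cH_t\}.
$$
We call it a {\it $1$-orbit with value $a$}. In the same way, an {\it $i$-orbit with value $a$} is an orbit of $\cR_j\circ\cR_k$, $\{i,j,k\}=\{1,2,3\}$, on which the $i$th coordinate equals the regular element $a$. All statements below remain true after a permutation of the coordinates. We often use that two coordinates of a node determine it up to two possibilities.

\begin{lemma}\label{lem:closed}
Let $\cS\subseteq\F_p$ have $n\le p/64$ elements, and let $t\mid p^2-1$. There are $O(n^2/t^2)$ $1$-orbits of length $t$ in which at least $t/4$ nodes have their second coordinate in $\cS$.
\end{lemma}

\begin{proof}
Let $h\ge1$ be the number of these orbits. Then $t\le8n$. By~\eqref{eq:few} we have $h\le2tn$, which suffices if $t<32$. So let $t\ge32$.

Consider the points $(U,V)\in\F_{p^2}^2$ attached to the nodes of these orbits. Since $UV$ determines the value of the orbit up to sign, there are $k\ge ht/2$ distinct points. Consider also the lines
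$$
\lambda U+\lambda^{-1}V=s,\qquad \lambda\in\cH_t,\ s\in\cS .
$$
There are at most $nt$ of them, and each comes from at most two pairs $(\lambda,s)$. Hence each of our points lies on at least $t/8$ lines. Lemma~\ref{lem:ST} gives
$$
kt/8\le3(knt)^{2/3}+k+nt+2knt/p .
$$
The second and the fourth terms on the right are each at most $kt/32$. Therefore $kt\ll n^2+nt\ll n^2$, and the result follows.
\end{proof}

The next bound treats segments of orbits, with no relation between the lengths of the orbits.

\begin{lemma}\label{lem:arcs}
Let $M\ge1$ and $L=\lceil M^{3/4}\rceil$, and let $\cS\subseteq\F_p$ have $n\le\min\{M,p/64\}$ elements. There are $O(M^{7/4})$ nodes $P=(a,y,z)$ such that $a$ is regular, $t(a)>2L$ and
$$
P,\ \cT P,\ \ldots,\ \cT^LP\in\cS^3 .
$$
\end{lemma}

\begin{proof}
Let $N$ be the number of these nodes, and let $\cS_0$ be the set of regular $a\in\cS$ with $t(a)>2L$. Take $a\in\cS_0$ and $1\le j\le L$, and put
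$$
\lambda=\xi_a^{2j}\ne\pm1,\qquad b=\lambda+\lambda^{-1}\in\F_p\setminus\{\pm2\}.
$$
For $P$ on the plane $x=a$, the second coordinates of $P$ and $\cT^jP$ are $y=U+V$ and $y'=\lambda U+\lambda^{-1}V$. The map $(y,z)\mapsto(y,y')$ is linear, invertible and defined over $\F_p$, and
$$
y^2+y'^2-byy'=(y'-\lambda y)(y'-\lambda^{-1}y)=-(b^2-4)UV .
$$
Put $\pi(y,y')=(yy',y^2+y'^2)$, so that the fibres of $\pi$ have at most four elements. We see that $P\mapsto(y,y')$ is a bijection from the set of nodes with first coordinate $a$ onto $\pi^{-1}(\Lambda_{a,j})\subseteq\F_p^2$, where $\Lambda_{a,j}$ is the line
$$
Y=bX-(b^2-4)r(a).
$$
This line determines $b$ and $r(a)$. Since $t(a)>2L$, the pair $(a,b)$ determines $j$. So each line comes from at most two pairs $(a,j)$.

Suppose first that $M\le p^{4/5}$. The set $\pi(\cS\times\cS)$ has at most $n^2$ points, there are at most $nL$ lines $\Lambda_{a,j}$, and they form at least $NL/8$ incidences. By Lemma~\ref{lem:ST},
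$$
N\ll n^2L^{-1/3}+n+n^3/p\ll M^{7/4}.
$$

Now suppose that $M>p^{4/5}$. Let $g=\mathbf 1_{\cS}-n/p$, and let $w(q)$ be the sum of $g(y)g(y')$ over $(y,y')\in\pi^{-1}(q)$. We have $\sum g=0$ and $\sum g^2\le n$. Hence $\sum w=0$ and $\sum w^2\le4n^2$. Write $y(P)$ for the second coordinate of $P$. Since $g\ge1/2$ on $\cS$, expanding the square gives
\begin{align*}
\frac{NL^2}{4}&\le\sum_{a\in\cS_0}\ \sum_{P=(a,y,z)\in\cM_p}\Bigl(\sum_{j=0}^Lg(y(\cT^jP))\Bigr)^2\\
&\le(L+1)\Bigl(2n^2+2\sum_{a\in\cS_0}\sum_{j=1}^L\Bigl|\sum_{q\in\Lambda_{a,j}}w(q)\Bigr|\Bigr).
\end{align*}
By the Cauchy inequality and~\eqref{eq:Vinh}, the double sum is $O((nL)^{1/2}(pn^2)^{1/2})$. As $p<M^{5/4}$, we obtain
$$
N\ll n^2/L+(pn^3/L)^{1/2}\ll M^{7/4}. \qedhere
$$
\end{proof}

\subsection{Long orbits and character sums}

We recall the Weil bound on curves, see~\cite{Per}. Let $\cY$ be a smooth projective absolutely irreducible curve of genus $g$ over $\F_p$, and let $\chi$ be a character of $\F_p^*$ of order $d$. Suppose that $f\in\F_p(\cY)$ has $s$ distinct zeros and poles and is not a $d$th power in $\ovFp(\cY)$. Then the sum of $\chi(f)$ over the other $\F_p$-points of $\cY$ is $O((g+s)p^{1/2})$.

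The two lemmas below are variants of the ``endgame'' of~\cite{BGS2}.

\begin{lemma}\label{lem:half}
A $1$-orbit of length $t$ has $t/2+O(p^{1/2})$ nodes whose second coordinate is hyperbolic.
\end{lemma}

\begin{proof}
Let $a$ be the value of the orbit and let $(U,V)$ be one of its nodes. Put $q=p-1$ if $a$ is hyperbolic and $q=p+1$ otherwise, and let $d=q/t$. As $w$ runs over $\cH_q$, the pair $(w^dU,w^{-d}V)$ runs $d$ times over the orbit. The function
$$
f=(Uw^d+Vw^{-d})^2-4
$$
has two poles and $4d$ zeros, which are simple because $UV\ne0,1$ and $p\nmid d$.

If $q=p-1$, then $f\in\F_p(w)$. If $q=p+1$, then $V=U^p$. In this case the substitution $w=(s+\xi_a)/(s+\xi_a^{-1})$ parametrises $\cH_q$ by $s\in\F_p\cup\{\infty\}$, and $f\in\F_p(s)$. In both cases the Legendre symbols of the values of $f$ sum to $O(dp^{1/2})$. Dividing by $d$ gives the result.
\end{proof}

\begin{lemma}\label{lem:meet}
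For $i=1,2$, let $\cS_i$ be a set of at least $p^{0.99}$ hyperbolic elements on which $t(\cdot)$ takes a constant value $t_i$. For each $a\in\cS_1$ choose a $1$-orbit $\cO_a$ with value $a$, and for each $b\in\cS_2$ choose a $2$-orbit $\cO'_b$ with value $b$. Then some $\cO_a$ meets some $\cO'_b$.
\end{lemma}

\begin{proof}
For $a\in\cS_1$, $\xi=\xi_a$, $y=\eta+\eta^{-1}$ and a solution $(a,y,z)$ of~\eqref{eq:M}, put
$$
u=z-y/\xi,\qquad v=z-a/\eta .
$$
Then
\begin{equation}\label{eq:uv}
u\,(z-\xi y)=-a^2,\qquad v\,(z-\eta a)=-y^2 .
\end{equation}
Note that $u=(\xi-\xi^{-1})U$. Taking $\eta=\xi_b$, we see that a node $(a,b,z)$ lies in $\cO_a\cap\cO'_b$ if and only if $u\in u_a\cH_{t_1}$ and $v\in v_b\cH_{t_2}$. Here $u_a,v_b\in\F_p^*$ depend only on $\cO_a$ and on $\cO'_b$, respectively.

Let $\chi,\psi$ be characters of $\F_p^*$. For $\eta\in\F_p^*$ with $\eta^2\ne-1$, put
$$
K(a,\eta)=\sum_{z:\ (a,y,z)\in\cM_p}\chi(u)\psi(v)-\begin{cases}1,&\text{if $\chi$ and $\psi$ are trivial},\\0,&\text{otherwise}.\end{cases}
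$$
We claim that
\begin{equation}\label{eq:corr}
\sum_\eta K(a,\eta)\overline{K(a',\eta)}\ll p^{1/2},\qquad a,a'\in\cS_1,\quad a'\ne\pm a .
\end{equation}
Given this, the Cauchy inequality yields
$$
\sum_{b\in\cS_2}\Bigl|\sum_{a\in\cS_1}\overline\chi(u_a)K(a,\xi_b)\Bigr|\ll p^{1/2}\left(p^2+p^{5/2}\right)^{1/2}\ll p^{7/4}.
$$
We average over all $\chi$ trivial on $\cH_{t_1}$ and all $\psi$ trivial on $\cH_{t_2}$, and obtain
$$
\sum_{a\in\cS_1}\sum_{b\in\cS_2}\#(\cO_a\cap\cO'_b)=\frac{t_1t_2\,\#\cS_1\,\#\cS_2}{(p-1)^2}+O(p^{7/4}).
$$
By~\eqref{eq:few} we have $t_i\ge p^{0.99}$. So the main term is at least $p^{1.96}$, and the lemma follows.

It remains to prove~\eqref{eq:corr}. We now treat $\eta$ as a variable, and a dash marks the objects attached to $a'$. Put $e=(1-\xi)/(1+\xi)$, so that
$$
e^2=\frac{a-2}{a+2},\qquad e+e^{-1}=-\frac{2a}{\xi-\xi^{-1}} .
$$
The discriminant of the equation for $z$ is $\Delta=(a^2-4)(y^2-4r(a))$. As a function of $\eta$, it has four simple zeros $\pm e^{\pm1}$ and double poles at $0$ and $\infty$. Since $r(a)\ne r(a')$, it has no common zero with $\Delta'$. If $\chi$ and $\psi$ are trivial, then $K(a,\eta)$ is the Legendre symbol of $\Delta$, and~\eqref{eq:corr} is the Weil bound for $\Delta\Delta'$.

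Otherwise, write $\chi=\omega^i$ and $\psi=\omega^j$, where $\omega$ has order $p-1$ and $0\le i,j<p-1$, with $(i,j)\ne(0,0)$. The field $F=\ovFp(\eta,z,z')$ is a biquadratic extension of $\ovFp(\eta)$ of bounded genus, ramified only at the zeros of $\Delta\Delta'$. Up to $O(1)$, the sum in~\eqref{eq:corr} is the sum of $\omega(f)$ over the $\F_p$-points of the corresponding curve, where
$$
f=(u/u')^i(v/v')^j
$$
has $O(1)$ distinct zeros and poles. So it suffices to show that $f$ is not a $(p-1)$th power in $F$. Suppose that it is.

At a place where $\eta^2=-1$, $z=a/\eta$ and $z'=-a'/\eta$, the function $v$ has a double zero by~\eqref{eq:uv}, while $u,u',v'$ are units. Hence $p-1\mid2j$. At the place where $\eta=\infty$, $z/y=\xi$ and $z'/y=1/\xi'$, the functions $u,v,v'$ have simple poles, and $u'$ has a simple zero by~\eqref{eq:uv}. Hence $p-1\mid2i$. It follows that one of $uu'$, $vv'$ and $uvu'v'$ is a square in $F$.

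From~\eqref{eq:uv} we compute
\begin{align*}
(u+a)^2/u&=(\xi-\xi^{-1})y+2a=(\xi-\xi^{-1})(\eta-e)(\eta-e^{-1})/\eta,\\
(v+y)^2/v&=(\eta-\eta^{-1})a+2y=(a+2)(\eta-e)(\eta+e)/\eta ,
\end{align*}
and likewise for $u'$ and $v'$. So, up to a square in $F$, each of the three products is an element of $\ovFp(\eta)$ which has odd order at exactly two zeros of $\Delta$. However, an element of $\ovFp(\eta)$ which is a square in $F$ equals $1$, $\Delta$, $\Delta'$ or $\Delta\Delta'$ up to a square in $\ovFp(\eta)$. It therefore has odd order at none or at all four of these zeros. This contradiction proves~\eqref{eq:corr}.
\end{proof}

\subsection{Small divisors of $p^2-1$}

The following bound takes the place of the estimate for small divisors in~\cite{KMSV}.

\begin{lemma}\label{lem:div}
For every $\ve>0$ there is $C_0>0$ such that, for all large $p$ and all $Y\ge E(p)^{C_0}$,
$$
\sum_{t\mid p^2-1}\min\{1,Y/t\}\le\ve Y^{1/2}.
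$$
\end{lemma}

\begin{proof}
The sum is at most $\tau(p^2-1)$. Since $E(p)\ge2$, this settles the case $E(p)=\tau(p^2-1)$.

In the other case we use Rankin's method. Put $\delta=1/\log\log p$ and $\sigma=1/2-\delta$. At most $2\delta\log p$ primes $q>\log p$ divide $p^2-1$, and $(\log p)^\delta\ll1$. By Chebyshev's bound, with $q$ running over primes,
$$
\sum_{q\mid p^2-1}q^{-\sigma}\ll\sum_{q\le\log p}q^{-1/2}+\delta\sqrt{\log p}\ll\delta\sqrt{\log p}.
$$
Since $\min\{1,Y/t\}\le(Y/t)^\sigma$, our sum is at most
$$
Y^\sigma\prod_{q\mid p^2-1}(1-q^{-\sigma})^{-1}\le Y^{1/2}\exp\left(-\delta\log Y+O\bigl(\delta\sqrt{\log p}\bigr)\right).
$$
This is $o(Y^{1/2})$ when $\log Y\ge C_0\sqrt{\log p}$ and $C_0$ is large.
\end{proof}

\subsection{Short cycles}

This subsection and the next are needed only for Theorem~\ref{thm:random}. Let $\Gamma$ be the free product of three groups of order two, with generators $\cR_1,\cR_2,\cR_3$. It acts on the irreducible surface $\mathbb X$ defined by~\eqref{eq:M} over $\ovFp$. We call a subgroup of $\Gamma$ {\it elementary\/} if it is conjugate to a subgroup of one of the infinite dihedral groups $\langle\cR_i,\cR_j\rangle$. The next proof is Markoff's descent, applied to a non-archimedean absolute value.

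\begin{lemma}\label{lem:stab}
The elements of $\Gamma$ which fix every point of a given irreducible curve in $\mathbb X$ form an elementary subgroup. Only the identity fixes every point of $\mathbb X$.
\end{lemma}

\begin{proof}
Let $P$ be the generic point of the curve. Choose a discrete absolute value on the function field of the curve for which $\|P\|>1$, where $\|(x,y,z)\|=\max\{|x|,|y|,|z|\}$. Consider any solution of~\eqref{eq:M} of norm greater than $1$, say with $|x|\le|y|\le|z|$.

If $|y|<|z|$, we call it {\it steep}. Then $|z|=|xy|$, and so $|x|>1$. Each of $\cR_1$ and $\cR_2$ gives a steep solution of larger norm, in which the new coordinate is the largest. The map $\cR_3$ replaces $z$ by $(x^2+y^2)/z$, and lowers the norm to $|y|>1$.

If $|y|=|z|$, we call it {\it flat}. Then $|x|\le1$. The maps $\cR_2$ and $\cR_3$ preserve $x$ and the norm, so they give flat solutions. The map $\cR_1$ gives a steep solution of larger norm, in which the new coordinate is the largest.

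By descent, the orbit of $P$ contains a flat solution $Q$, say with $|x|\le1$. Apply to $Q$ a reduced word which contains $\cR_1$. The norm is constant until the first use of $\cR_1$, and increases at every step from then on. So the stabiliser of $Q$ lies in $\langle\cR_2,\cR_3\rangle$, which proves the first assertion.

The kernel of the action on $\mathbb X$ is thus normal and elementary, so it lies in one of the groups $\langle\cR_i,\cR_j\rangle$. By symmetry it lies in all three, and is trivial.
\end{proof}

In particular, a non-trivial word $w$ fixes $O_w(p)$ nodes. So, for fixed $k$, all but $O_k(p)$ balls of radius $k$ in $\cG_p$ are isomorphic to a ball of the $3$-regular tree. This fact also follows from~\cite{dCIM}.

\begin{lemma}\label{lem:small}
For every $\ve\in(0,1)$ and $Z\ge2$ there is a set $\cE\subseteq\cM_p$ with $\#\cE\le Z^{O_\ve(1)}$ such that
$$
\#\partial\cA\ge(1-\ve)\#\cA
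$$
for all $\cA\subseteq\cM_p\setminus\cE$ with $\#\cA\le Z$.
\end{lemma}

\begin{proof}
Let $R$ be the least integer with $(1+\ve/6)^R>Z$, and call a word {\it short\/} if its length is at most $2R+1$. Let $\cE$ be the set of nodes $P$ for which the short words fixing $P$ generate a non-elementary subgroup.

There are $2^{O(R)}$ short words, and each is a polynomial map of degree $2^{O(R)}$. By the B\'ezout inequality, the degrees of the irreducible components of its set of fixed points in $\mathbb X$ sum to $2^{O(R)}$. Given $P\in\cE$, take a non-trivial short word fixing $P$, and a component $\cY$ of its set of fixed points which contains $P$. By Lemma~\ref{lem:stab}, either $\cY=\{P\}$, or $\cY$ is a curve and some other short word fixes $P$ but not all of $\cY$. That word fixes at most $2^{O(R)}\deg\cY$ points of $\cY$. Hence $\#\cE\le2^{O(R)}=Z^{O_\ve(1)}$.

Next, let $\cB$ be a set of nodes which has a spanning tree of depth at most $R$ with root $P\notin\cE$. Let $c$ be the number of edges inside $\cB$ which are not in the tree. Let $f$ be the number of pairs $(Q,i)$ with $Q\in\cB$ and $\cR_iQ=Q$. Then
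$$
\#\partial\cB=3\#\cB-2(\#\cB-1+c)-f=\#\cB+2-2c-f .
$$
Each of these edges and pairs, joined to $P$ along the tree, gives a short word fixing $P$. As in the Kurosh subgroup theorem, these words generate the free product of $c$ infinite cyclic groups and $f$ groups of order two. This product embeds in the infinite dihedral group, so $2c+f\le2$. Thus
\begin{equation}\label{eq:ball}
\#\partial\cB\ge\#\cB .
\end{equation}

Finally, in the subgraph induced on $\cA$, consider the balls $\cB_0\subseteq\cB_1\subseteq\ldots$ about some node. If more than $\ve\#\cB_j/2$ edges of this subgraph leave $\cB_j$, then $\#\cB_{j+1}\ge(1+\ve/6)\#\cB_j$. So this fails for some $j<R$. We remove that ball from $\cA$ and repeat. This splits $\cA$ into sets satisfying~\eqref{eq:ball}, with at most $\ve\#\cA/2$ edges between them. Summing~\eqref{eq:ball} over these sets gives the result.
\end{proof}

\subsection{Numbers of forests and cuts}

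\begin{lemma}\label{lem:forest}
Let $\cU$ be a connected set of $\ell$ nodes in a graph with all degrees at most $3$. There are at most $2^{2s-\ell+2}$ forests with $s$ nodes in this graph which contain $\cU$ and have exactly one node of $\cU$ in each tree.
\end{lemma}

\begin{proof}
Explore the forest from $\cU$ in a fixed order. We test the at most $\ell+2$ edges leaving $\cU$, and at most two further edges at each of the $s-\ell$ new nodes. The answers determine the forest.
\end{proof}

We also need the bound of Karger and Stein~\cite{KS} on the number of small cuts. A {\it cut\/} is a partition of the nodes into two non-empty sets, and its {\it size\/} is the number of edges between them.

\begin{lemma}\label{lem:cuts}
Suppose that every cut of a multigraph with $n$ nodes has size at least $\kappa\ge1$. Then, for each integer $j\ge1$, at most $n^{2j}$ cuts have size at most $j\kappa$.
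\end{lemma}

\section{Proofs of main results}

\subsection{Proof of Theorem~\ref{thm:any}}

Since $E(p)\ge2$, we may increase $C$ and assume that $p$ is large. We show that every $\cA\subseteq\cM_p$ with $\#\partial\cA\le m\le p/1000$ satisfies
\begin{equation}\label{eq:main}
\min\{\#\cA,\#(\cM_p\setminus\cA)\}\le Cm^{7/4}+E(p)^C .
\end{equation}
This implies the theorem. Indeed, the right-hand side $D$ of~\eqref{eq:main} is less than $\#\cM_p/3$, and~\eqref{eq:main} applies to every union of components of the remaining graph. If all components had at most $D$ nodes, then some union would have its size in $(D,2D]$, which is impossible. So one component has more than $D$ nodes, and its complement has at most $D$.

The proof of~\eqref{eq:main} has three steps.
\begin{itemize}
\item One side of the cut uses at most $p/64$ elements of $\F_p$ as coordinates, since otherwise two orbits from opposite sides would meet.
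\item Most coordinates on that side occur on the boundary, unless there are very few of them.
\item Most nodes on that side begin a long segment of an orbit which stays on the same side, and such nodes are counted by incidence bounds.
\end{itemize}

Let $\cB\subseteq\F_p$ consist of $0,\pm2$ and all coordinates of the ends of the edges in $\partial\cA$. Then $\#\cB\le4m+3\le p/200$. Every orbit with value outside $\cB$ lies entirely in $\cA$ or entirely in its complement. Let $\cS(\cA)$ be the set of all coordinates of the nodes of $\cA$.

\smallskip
{\it Step 1.} We have $\tau(p^2-1)=p^{o(1)}$. So any set of more than $p/64$ elements of $\F_p$ contains $p^{1-o(1)}$ elements outside $\cB$ with a common value $t$ of $t(\cdot)$. By~\eqref{eq:few}, we then have $t\ge p^{1-o(1)}$.

Suppose that $\#\cS(\cA)>p/64$. Then, for some $i$, the set $\cA$ contains $p^{1-o(1)}$ distinct $i$-orbits of a common length $t\ge p^{1-o(1)}$. Take either index $j\ne i$, and let $\cS_j$ be the set of hyperbolic $j$th coordinates of the nodes of $\cA$. By Lemma~\ref{lem:half}, each of our orbits has at least $t/4$ nodes with $j$th coordinate in $\cS_j$. If $\#\cS_j\le p/64$, then Lemma~\ref{lem:closed} allows only $p^{o(1)}$ such orbits. Hence $\#\cS_j>p/64$. It follows that $\cA$ contains $p^{1-o(1)}$ $j$-orbits of a common length with distinct hyperbolic values.

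This holds for two indices $j$. If the complement of $\cA$ also had more than $p/64$ coordinates, it would have the same property, and we could choose different indices for the two sides. By Lemma~\ref{lem:meet}, the set $\cA$ would then meet its complement. So, after passing to the complement if necessary, we may assume that
$$
n=\#\cS(\cA)\le p/64 .
$$

\smallskip
{\it Step 2.} Each $a\in\cS(\cA)\setminus\cB$ is the value of an orbit contained in $\cA$. By~\eqref{eq:few} and Lemma~\ref{lem:closed}, with $Y=n^{2/3}$,
$$
\#(\cS(\cA)\setminus\cB)\ll\sum_{t\mid p^2-1}\min\{t,n^2/t^2\}\le Y\sum_{t\mid p^2-1}\min\{1,Y/t\}.
$$
Apply Lemma~\ref{lem:div} with a small absolute constant $\ve$. If $Y\ge E(p)^{C_0}$, then $\#(\cS(\cA)\setminus\cB)\le n/2$, and so $n\le8m+6$. In all cases,
$$
M=\max\left\{m,\,n,\,E(p)^{2C_0}\right\}\ll m+E(p)^{2C_0}.
$$

\smallskip
{\it Step 3.} Put $L=\lceil M^{3/4}\rceil$. At most $6n$ nodes of $\cA$ have a first coordinate which is not regular. At most $m$ nodes $P\in\cA$ have $\cT P\notin\cA$, since each of them accounts for a different edge of $\partial\cA$. Hence at most $2Lm$ nodes $P\in\cA$ have $\cT^jP\notin\cA$ for some $j$ with $1\le j\le2L$.

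Consider the other nodes $P=(a,y,z)$ of $\cA$. By Lemma~\ref{lem:arcs}, there are $O(M^{7/4})$ of them with $t(a)>2L$. If $t(a)\le2L$, then the whole $1$-orbit of $P$ lies in $\cA$. The number of nodes in such orbits of length $t$ is at most $2nt$ by~\eqref{eq:few}, and is $O(n^2/t)$ by Lemma~\ref{lem:closed}. By Lemma~\ref{lem:div},
$$
\sum_{t\mid p^2-1}\min\{Mt,M^2/t\}\le M^{3/2}\sum_{t\mid p^2-1}\min\{1,M^{1/2}/t\}\ll M^{7/4}.
$$
Altogether $\#\cA\ll M^{7/4}$, which proves~\eqref{eq:main}.

\subsection{Proof of Corollary~\ref{cor:iso}}

The first assertion follows from Theorem~\ref{thm:any}, applied to the edges of $\partial\cA$, after increasing $C$. In the stated range it gives
$$
\#\partial\cA\gg(\#\cA)^{1/2}\gg\#\cA/p .
$$
For large $p$ we have $E(p)^C\le p$, and $\cG_p$ is connected by~\cite{BGS2,Chen}. So smaller non-empty sets satisfy $\#\partial\cA\ge1\ge\#\cA/p$.

By connectivity, a ball of radius $p$ has at least $E(p)^C$ nodes. From then on, the square root of its size grows by at least a positive constant at each step, until the ball contains more than half of the nodes. Hence any two balls of a suitable radius $O(p)$ meet.

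\subsection{Proof of Theorem~\ref{thm:random}}

Here the implied constants may depend on $\rho$. Let $\cG$ be the graph left after the removal of the $m$ given edges, and let $\cG(\rho)$ be its random subgraph. Let $N_k$ be the number of nodes in components of $\cG(\rho)$ with at least $k$ nodes.

Let $\vartheta_k$ be the probability that, for the same process on the $3$-regular tree, the component of the root has at least $k$ nodes. As $k\to\infty$, we have $\vartheta_k\to\vartheta=1-w^3$, where $w=\min\{1,(1-\rho)/\rho\}$ is the least root of $w=1-\rho+\rho w^2$.

For fixed $k$, all but $O_k(p)$ balls of radius $k$ in $\cG$ are balls of the tree, by the remark after Lemma~\ref{lem:stab}. Whether a node counts towards $N_k$ depends only on its ball of radius $k$. Thus $N_k$ has mean $\vartheta_kp^2+O_k(p)$ and variance $O_k(p^2)$, and
\begin{equation}\label{eq:local}
N_k/p^2\to\vartheta_k\qquad\text{in probability}.
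\end{equation}
If $\rho\le1/2$, then $\vartheta=0$, and (i) follows. From now on $\rho>1/2$.

\smallskip
{\it Parameters.} Since $4\rho(1-\rho)<1$, we can fix $\rho_1\in(1/2,\rho)$ and $\ve\in(0,1/2)$ with
$$
\beta=4\rho(1-\rho_1)^{1-\ve}<1 .
$$
We view $\cG(\rho)$ as the union of independent graphs $\cG(\rho_1)$ and $\cG(\rho_2)$, where $(1-\rho_1)(1-\rho_2)=1-\rho$. Let $\ell$ be the least integer with $\beta^\ell\le p^{-3}$, and let $R$ be the least integer with $(7/6)^R\ge\ell$. Then $\ell\ll\log p$ and $R\ll\log\log p$. Put
$$
\kappa=\left\lceil4^R\rho_2^{-2R-1}(\log p)^2\right\rceil=(\log p)^{O(1)}
$$
and
$$
Z=\max\left\{10\kappa\ell,\ C(4\kappa)^{7/4}+E(p)^C\right\},
$$
with $C$ as in~\eqref{eq:main}. Let $\cE$ be the set of Lemma~\ref{lem:small} for these $\ve$ and $Z$, together with the ends of the $m$ removed edges. Then
$$
\#\cE\le2m+(E(p)\log p)^{O(1)} .
$$
A set which avoids $\cE$ has the same boundary in $\cG$ as in $\cG_p$.

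We call the components of $\cG(\rho_1)$ {\it clusters}. A cluster, and each of its nodes, is {\it marked\/} if the cluster meets $\cE$ or has at least $10\kappa$ nodes.

\smallskip
{\it Unmarked nodes.} We claim that, with probability $1-o(1)$,
\begin{itemize}
\item[(a)] every node is within distance $R$ in $\cG$ of a marked node;
\item[(b)] the subgraph of $\cG(\rho)$ induced on the unmarked nodes has no component with $\ell$ or more nodes.
\end{itemize}

For (a), consider a ball of radius $R$ in $\cG$. We may assume that it avoids $\cE$. By Lemma~\ref{lem:small}, the concentric balls grow by a factor of at least $7/6$ at each step while they have fewer than $\ell$ nodes. So our ball contains a connected set $\cU$ of $\ell$ nodes, which we fix in advance.

Suppose that no node of $\cU$ is marked. The union of the clusters meeting $\cU$ then avoids $\cE$, and has $s$ nodes with $\ell\le s\le Z$. It is spanned by a forest as in Lemma~\ref{lem:forest}, whose $s-\ell$ edges are in $\cG(\rho_1)$. It has at least $(1-\ve)s$ boundary edges, and none of them is in $\cG(\rho_1)$. Since $2\rho_1>1$, the probability of this is at most
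$$
\sum_{s\ge\ell}2^{2s-\ell+2}\rho_1^{s-\ell}(1-\rho_1)^{(1-\ve)s}\le4\sum_{s\ge\ell}\beta^s\ll p^{-3}.
$$
Summing over the centres of the balls proves (a).

For (b), call a set {\it isolated\/} if it avoids $\cE$, has at most $Z$ nodes, is connected in $\cG(\rho)$ and is a union of clusters. We apply Lemma~\ref{lem:forest} to a single node, together with Lemma~\ref{lem:small}. A given node lies in an isolated set of size $s$ with probability at most
\begin{equation}\label{eq:isol}
2^{2s+1}\rho^{s-1}(1-\rho_1)^{(1-\ve)s}\le4\beta^s .
\end{equation}
If (b) fails, then by joining unmarked clusters one at a time we find an isolated set whose size is between $\ell$ and $\ell+10\kappa\le Z$. By~\eqref{eq:isol}, this has probability $O(1/p)$.

\smallskip
{\it A highly connected part.} Fix $\cG(\rho_1)$ satisfying (a). Assign each node to a marked cluster within distance $R$, and each marked node to its own cluster. The nodes assigned to one cluster form a {\it cell}. Let $\cQ$ be the multigraph obtained from $\cG$ by identifying the nodes of each cell and discarding loops.

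We partition the nodes of $\cQ$ as follows. Start with one part. As long as the multigraph induced on some part has a cut of size less than $\kappa$, split that part along the cut. Suppose that we end with $k$ parts, which we also view as subsets of $\cM_p$. Fewer than $k\kappa$ edges of $\cG$ join different parts. Hence at least $k/2$ parts have at most $4\kappa$ boundary edges in $\cG$.

Let $\cA$ be such a part, and suppose that it avoids $\cE$. It contains a marked cluster, so $\#\cA\ge10\kappa$. If $\#\cA\le Z$, then Lemma~\ref{lem:small} gives $\#\partial\cA\ge5\kappa$, which is false. So $\#\cA>Z$, and by~\eqref{eq:main} the complement of $\cA$ has at most $Z$ nodes. At most one part has this property. Therefore $k\le2\#\cE+2$.

It follows that the number of edges of $\cG_p$ between different parts is at most
$$
m+k\kappa\le\left(m+E(p)^{O(1)}\right)(\log p)^{O(1)}.
$$
This is at most $p/1000$ if the constant $C(\rho)$ is large enough. By Theorem~\ref{thm:any}, one part, which we call the {\it main part}, contains all but at most
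$$
D=\left(m^{7/4}+E(p)^{O(1)}\right)(\log p)^{O(1)}
$$
nodes.

\smallskip
{\it The second round.} Each edge of $\cQ$ extends, by at most $R$ steps at each end, to a walk in $\cG$ between the two corresponding marked clusters. Each of these walks shares an edge with $O(4^R)$ others. So among any $h$ of them we can choose $\gg4^{-R}h$ with no edges in common. Each lies in $\cG(\rho_2)$ with probability at least $\rho_2^{2R+1}$. The probability that none of the $h$ walks lies in $\cG(\rho_2)$ is therefore at most
$$
\exp\left(-c\,h\,(\log p)^2/\kappa\right)
$$
for an absolute constant $c>0$.

Every cut of the multigraph induced on the main part has size at least $\kappa$. We group these cuts according to the interval $[j\kappa,(j+1)\kappa)$ which contains their size. By Lemma~\ref{lem:cuts}, the probability that some cut has none of its walks in $\cG(\rho_2)$ is at most
$$
\sum_{j\ge1}(\#\cM_p)^{2j+2}\exp\left(-cj(\log p)^2\right)=o(1).
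$$
So, with probability $1-o(1)$, all marked clusters of the main part lie in one component $\cK$ of $\cG(\rho)$.

\smallskip
{\it Conclusion.} Suppose that this event and (b) both hold. At most $D$ marked nodes lie outside $\cK$. By (b), a component with at least $\ell$ nodes contains a marked node. It consists of its marked nodes and of sets of fewer than $\ell$ unmarked nodes, each adjacent to one of them. Hence the components other than $\cK$ with at least $\ell$ nodes contain together at most $(3\ell+1)D$ nodes. This is the required bound, and it also gives
$$
\#\cK=N_\ell+o(p^2).
$$

Finally, for fixed $k$, a component counted in $N_k-N_\ell$ either is isolated, or meets $\cE$ and has fewer than $\ell$ nodes. By~\eqref{eq:isol}, the mean of $N_k-N_\ell$ is
$$
O\left(\beta^kp^2+\ell\,\#\cE\right)=O(\beta^kp^2)+o(p^2).
$$
We combine this with~\eqref{eq:local} and let $k\to\infty$. Then $N_\ell/p^2\to\vartheta$ in probability. So $\cK$ is the largest component and has the stated size, which proves (ii).

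\begin{thebibliography}{99}

\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi, `Largest random component of a $k$-cube', {\it Combinatorica}, {\bf 2} (1982), 1--7.

\bibitem{ABS} N. Alon, I. Benjamini and A. Stacey, `Percolation on finite graphs and isoperimetric inequalities', {\it Ann. Probab.}, {\bf 32} (2004), 1727--1745.

\bibitem{Bar} A. Baragar, {\it The Markoff equation and equations of Hurwitz}, Ph.D. thesis, Brown University, 1991.

\bibitem{BK} A. A. Bencz\'ur and D. R. Karger, `Randomized approximation schemes for cuts and flows in capacitated graphs', {\it SIAM J. Comput.}, {\bf 44} (2015), 290--319.

\bibitem{BGS1} J. Bourgain, A. Gamburd and P. Sarnak, `Markoff triples and strong approximation', {\it C. R. Math. Acad. Sci. Paris}, {\bf 354} (2016), 131--135.

\bibitem{BGS2} J. Bourgain, A. Gamburd and P. Sarnak, `Strong approximation and Diophantine properties of Markoff triples', {\it J. Amer. Math. Soc.} (2026); see also arXiv:1607.01530.

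\bibitem{Chen} W. Y. Chen, `Nonabelian level structures, Nielsen equivalence, and Markoff triples', {\it Ann. of Math.}, {\bf 199} (2024), 301--443.

\bibitem{dCIM} M. de Courcy-Ireland and M. Magee, `Kesten--McKay law for the Markoff surface mod $p$', {\it Ann. H. Lebesgue}, {\bf 4} (2021), 227--250.

\bibitem{DK} S. Diskin and M. Krivelevich, `Components, large and small, are as they should be II: supercritical percolation on regular graphs of constant degree', arXiv:2408.04599.

\bibitem{EFLMT} J. Eddy, E. Fuchs, M. Litman, D. Martin and N. Tripeny, `Connectivity of Markoff mod-$p$ graphs and maximal divisors', {\it Proc. Lond. Math. Soc.} (2025); arXiv:2308.07579.

\bibitem{Jab} E. Jabara, `Connectivity of Markoff graphs modulo primes', arXiv:2612.36937.

\bibitem{Jia} M. Jiang, `An explicit uniform connectivity bound for generalized Markoff graphs', arXiv:2611.24452.

\bibitem{KS} D. R. Karger and C. Stein, `A new approach to the minimum cut problem', {\it J. ACM}, {\bf 43} (1996), 601--640.

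\bibitem{KMSV} S. V. Konyagin, S. V. Makarychev, I. E. Shparlinski and I. V. Vyugin, `On the structure of graphs of Markoff triples', {\it Quart. J. Math.}, {\bf 71} (2020), 637--648; arXiv:1711.05335.

\bibitem{KSV} S. V. Konyagin, I. E. Shparlinski and I. V. Vyugin, `Polynomial equations in subgroups and applications', in {\it Analysis at Large}, Springer, 2022.

\bibitem{KLS} M. Krivelevich, E. Lubetzky and B. Sudakov, `Asymptotics in percolation on high-girth expanders', {\it Random Structures Algorithms}, {\bf 56} (2020); arXiv:1803.11553.

\bibitem{Lew} M. Lewko, `A Szemer\'edi--Trotter theorem in arbitrary fields', arXiv:2609.27023.

\bibitem{MYY} J. Ma, M. Yang and Z. Yang, `Sharp vertex connectivity of Markoff graphs modulo $p$', arXiv:2608.07880.

\bibitem{Mar} D. E. Martin, `A new proof of Chen's theorem for Markoff graphs', {\it Invent. Math.} (2025), 623--626.

\bibitem{MX} C. Miao and R. Xie, `The Szemer\'edi--Trotter estimate in finite field with its applications', arXiv:2609.35190.

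\bibitem{Per} G. I. Perel'muter, `Estimation of a sum along an algebraic curve', {\it Mat. Zametki}, {\bf 5} (1969), 373--380.

\bibitem{Vinh} L. A. Vinh, `The Szemer\'edi--Trotter type theorem and the sum-product estimate in finite fields', {\it European J. Combin.}, {\bf 32} (2011), 1177--1181.

\end{thebibliography}

\end{document}
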